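\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Ex}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\udJ}{\underline{\d J}}
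\newcommand{\uSig}{\underline{\Sigma}}

\begin{document}

\title[The transverse momentum map for non-proper groupoids]{Stratification of the transverse momentum map for non-proper symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mol proved that the transverse momentum map of a Hamiltonian action of a proper symplectic groupoid has a canonical constant rank Whitney stratification. We show that it is enough for the action to be proper, provided the groupoid is tame. Proper, regular and real analytic symplectic groupoids are all tame, so the theorem covers every smooth proper Hamiltonian action of every Lie group. The strata are regular Poisson manifolds and Thom's condition holds. For proper groupoids we recover Mol's stratification. An example over a linear Poisson structure shows that neither tameness nor properness of the action can be omitted. The proof rests on a Marle--Guillemin--Sternberg normal form that needs no hypothesis on the groupoid. This normal form also stratifies the reduced spaces of all proper Hamiltonian groupoid actions.
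\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a symplectic groupoid $(\G,\Omega)\rightrightarrows M$ act in a Hamiltonian fashion along $J:(S,\omega)\to M$. Passing to orbits and leaves gives the \textbf{transverse momentum map}:
\[
\uJ:\uS=S/\G\longrightarrow \uM=M/\G .
\]
For proper $\G$, Mol \cite[Theorem 2.52]{Mol} refined the canonical stratification $\S_{\mathrm{Gp}}(\uS)$ of the orbit space to a Whitney stratification $\S_{\mathrm{Ham}}(\uS)$, each stratum of which is mapped with constant rank into a stratum of $\uM$. He also showed that the strata are regular Poisson manifolds, integrated by proper symplectic groupoids. The sequel \cite{Mol2} obtains local triviality of proper momentum maps over a stratification of their image, again for compact groups and proper (quasi-)symplectic groupoids.

For the action of a Lie group $G$ one has $\G=T^*G$, which is proper only if $G$ is compact. The usual hypothesis in singular reduction is weaker: one asks only that the \emph{action} be proper \cite{BL,OR,FOR}. In this paper we study the transverse momentum map under that hypothesis.

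Two ingredients of \cite{Mol} are then unavailable. The groupoid need not be linearizable, so the normal form used there does not apply. Moreover, the Morita types from which the strata are made need not be submanifolds (Example \ref{ex:arith}). Since $\uM$ need not be Hausdorff either, we stratify $M$ invariantly, and we measure the rank of $\uJ$ in the normal spaces to the leaves (Definition \ref{def:cr}).

Our first main result is Theorem \ref{main}. It applies to proper Hamiltonian actions of the symplectic groupoids that we call \textbf{tame} (Definition \ref{def:tame}). These include all proper, all regular and all real analytic ones. The theorem provides canonical Whitney stratifications of $\uS$ and $M$ such that:
\begin{itemize}
\item $\uJ$ maps strata into strata, with constant rank;
\item each stratum of $\uS$ is a regular Poisson manifold, whose symplectic leaves are the path components of the fibers of $\uJ$ in that stratum;
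\item $\uJ$ satisfies the strict Thom condition $(w_f)$, hence Thom's condition $(a_f)$.
\end{itemize}
For proper $\G$ the construction returns $\S_{\mathrm{Ham}}(\uS)$, and the third property then adds to the conclusions of \cite{Mol}. If $J$ has compact fibers, tameness is automatic near $J(S)$ (Corollary \ref{cor:compact}).

\begin{Ex}
The cotangent groupoid of a Lie group is real analytic. So the theorem applies to all smooth proper Hamiltonian $G$-spaces, with no condition on $G$, its coadjoint orbits or their stabilizers. The symplectic form and the momentum map are not assumed to be analytic.
\end{Ex}

One would like to have the theorem for all symplectic groupoids. Our second main result, Theorem \ref{counter}, shows that this is false, even when $M$ is the dual of a four-dimensional nilpotent Lie algebra and $\uS=\R^3$. The same example shows that properness of the action cannot be dropped for analytic groupoids. We do not claim that tameness is necessary for each individual groupoid. Two further examples show that constant rank cannot be improved to submersivity, and that the strata need not be integrable.

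Our third main result, Theorem \ref{nf}, does hold for all symplectic groupoids. It is a normal form around any orbit at which the action is proper, and it removes the properness assumption on $\G$ from \cite[Theorem 1.1]{Mol}. It implies that the reduced spaces of every proper Hamiltonian groupoid action are Whitney stratified by symplectic manifolds (Theorem \ref{reduced}). For Lie group actions, both statements are classical \cite{Marle,GS,SL,BL,OR}.

The key step is Theorem \ref{bochner}: on a transversal, every compact subgroup of an isotropy group of a Lie groupoid extends to a local action by bisections. For the full isotropy group of a proper groupoid, this amounts to Zung's linearization theorem \cite{Zung,CS}. Infinitesimal relatives, for semisimple algebras, are the Levi decompositions of \cite{MZ,ZungLevi}, and an algebraic relative is the slice theorem of Alper, Hall and Rydh \cite{AHR}. We prove it by applying Bochner's averaging formula \cite{Bo} once, on a Banach space. The stratifications are then obtained from Mather's construction of minimal Whitney stratifications \cite{Mather}.

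\medskip
\noindent\textbf{\underline{Brief outline:}} Part 1 proves the normal form. In Part 2 we construct the stratifications, treat the reduced spaces and give the counterexamples.

\medskip
\noindent\textbf{\underline{Conventions:}} Manifolds, including spaces of arrows, are Hausdorff, second countable and of pure dimension. A ball in a representation of a compact group is an open ball around the origin for an invariant inner product. Haar measures have mass one. For reduced differentiable spaces and their (Whitney, Poisson) stratifications we use the definitions of \cite{Mol}. In particular, stratifications are locally finite and have connected strata. Numbered references to \cite{Mol} are to the version of September 2021.

\section{The normal form theorem for proper actions}

A Lie groupoid is \textbf{proper at $x$} if every sequence of arrows whose sources and targets converge to $x$ has a convergent subsequence. An action is proper (at $p$) if its action groupoid is. This part is devoted to the following result.

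\begin{thm}\label{nf}
Let $(\G,\Omega)\rightrightarrows M$ be any symplectic groupoid, with a Hamiltonian action along $J:(S,\omega)\to M$ that is proper at $p\in S$. Then an invariant open neighbourhood of the orbit of $p$ is isomorphic, as a Hamiltonian $(\G,\Omega)$-space, to an invariant open neighbourhood of the central orbit in the local model of Section \ref{sec:model}. This model is built from $\G$, the subgroup $\G_p\subset\G_{J(p)}$ and the symplectic normal representation at $p$.
\end{thm}

The local model uses an auxiliary object, an adapted transversal. We define it in Section \ref{sec:model} and prove its existence in Section \ref{sec:compact}. The theorem is proved in Section \ref{sec:nfproof}, together with the transverse version needed in Part 2.

\subsection{Background on Hamiltonian actions and transversals}

\subsubsection{Hamiltonian actions}
An action $m:\G\times_MS\to S$ along $J:(S,\omega)\to M$ is \textbf{Hamiltonian} if:
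\begin{equation}\label{mult}
m^*\omega=\mathrm{pr}_\G^*\Omega+\mathrm{pr}_S^*\omega .
\end{equation}
An example is left multiplication on $\G$, along $t$. We write $\L_x$, $\G_x$, $\No_x$ for the leaf, the isotropy group and the normal representation at $x\in M$, and $\O_p$, $\G_p$, $\No_p$ for those of the action at $p\in S$. The map $J$ induces $\udJ_p:\No_p\to\No_{J(p)}$.

We use the following facts \cite[Propositions 1.4, 1.10 and 1.12]{Mol}. The Lie algebroid of $\G$ is identified with $T^*M$, and its infinitesimal action $a$ satisfies:
\begin{equation}\label{mom}
\iota_{a(\alpha)}\omega=J^*\alpha,\qquad \alpha\in\Omega^1(M).
\end{equation}
The isotropy Lie algebra $\g_x$ is the conormal space of $\L_x$, and $\No_x$ is the coadjoint representation $\g_x^*$. Furthermore:
\begin{equation}\label{kerim}
\ker \d J_p=(T_p\O_p)^\omega,\qquad \operatorname{im}\d J_p=\text{the annihilator of $\g_p$ in $T_{J(p)}M$}.
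\end{equation}
The \textbf{symplectic normal representation} of $\G_p$ is $\SN_p=\ker \d J_p/(\ker \d J_p\cap T_p\O_p)\subset\No_p$.

A symplectic representation $(V,\omega_V)$ of a Lie group $H$ has the momentum map given by $\langle J_V(v),\xi\rangle=\frac12\omega_V(\xi v,v)$. It satisfies:
\begin{equation}\label{transl}
J_V(v+v_0)=J_V(v),\qquad v\in V,\ v_0\in V^H.
\end{equation}

\subsubsection{Transversals}\label{sec:transv}
Let $\K\rightrightarrows X$ be a Lie groupoid. A \textbf{transversal at $x$} is an embedded submanifold $T\ni x$ that is transverse to all leaves and satisfies $T_xX=T_xT\oplus T_x\L_x$. The last condition implies transversality after shrinking $T$. The following facts are standard.
\begin{itemize}
\item The restriction $\K_T$ is a Lie groupoid of dimension $\dim T+\dim \K_x$. Its leaf through $x$ is zero-dimensional, hence countable, and $\K_x$ is open in its source fiber and in its target fiber over $x$.
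\item The map $t:s^{-1}(T)\to X$ is a submersion, and $\K_T$ is Morita equivalent to the restriction of $\K$ to the image.
\item Flows of sections of the Lie algebroid identify a neighbourhood of $x$ in $X$ with $T'\times(-1,1)^k$, where $T'$ is any small neighbourhood of $x$ in $T$. Under this identification $\{y\}\times(-1,1)^k$ lies in $\L_y$.
\end{itemize}
For a symplectic groupoid we always take $T$ so small that it is a Poisson transversal. Preimages of Poisson transversals under Poisson maps are Poisson transversals \cite{FM}. So $\G_T$ is a symplectic groupoid, and for every Hamiltonian action $J^{-1}(T)$ is a symplectic submanifold of $S$ and a Hamiltonian $\G_T$-space.

\subsection{The local model}\label{sec:model}

Let $H\subset\G_x$ be a compact subgroup and let $\h^0\subset\g_x^*$ be the annihilator of $\h$.

\begin{defi}\label{def:adapted}
A \textbf{transversal adapted to $H$} consists of a transversal $T$ at $x$, a chart $(\mu,w)$ centered at $x$ that identifies $T$ with a ball in $\h^*\oplus\h^0$, and an injective morphism of Lie groupoids $b:H\ltimes T\to\G_T$ covering the identity, such that:
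\begin{itemize}
\item[i)] $b(h,x)=h$ for all $h\in H$;
\item[ii)] $b(h,\cdot)^*\Omega=0$ for all $h\in H$;
\item[iii)] the induced map of Lie algebroids sends $\xi\in\h$ to $\d\langle\mu,\xi\rangle\in\Omega^1(T)$.
\end{itemize}
\end{defi}

The Poisson structure on $T$ is not required to be linear. By \eqref{mult} and \eqref{mom}, for any Hamiltonian $(\G,\Omega)$-space the formula
\begin{equation}\label{Haction}
h\cdot q:=b(h,J(q))\cdot q
\end{equation}
defines a Hamiltonian $H$-action on $J^{-1}(T)$, with momentum map $\mu\circ J$.

Apply this to $t^{-1}(T)\subset\G$, and use that inversion is anti-symplectic. For a symplectic $H$-representation $V$ we obtain a free Hamiltonian action on $(s^{-1}(T)\times V,\Omega\oplus\omega_V)$:
\[
h\cdot(g,v)=\big(g\,b(h,s(g))^{-1},hv\big),
\]
with momentum map $J_V-\mu\circ s$. The \textbf{local model} is the symplectic quotient:
\begin{equation}\label{model}
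\{(g,v)\in s^{-1}(T)\times V\mid \mu(s(g))=J_V(v)\}/H .
\end{equation}
Left multiplication makes it a Hamiltonian $(\G,\Omega)$-space along $[g,v]\mapsto t(g)$. Its central orbit is that of $[1_x,0]$.

\subsection{Compact subgroups of isotropy groups}\label{sec:compact}

In this section $C^r$ stands for either smooth or real analytic.

\subsubsection{Extension to an action by bisections}

\begin{thm}\label{bochner}
Let $\G\rightrightarrows M$ be a Lie groupoid of class $C^r$, let $x$ be a point with zero-dimensional leaf, and let $H\subset\G_x$ be a compact subgroup. There are a $C^r$ chart centered at $x$ onto a ball $B$ in the normal representation $T_xM$, and a $C^r$ morphism $b:H\ltimes B\to\G$ covering the inclusion, such that $b(h,x)=h$ for all $h\in H$.
\end{thm}

We use an elementary fact about spaces of continuous functions with the supremum norm.
\begin{itemize}
\item[$(*)$] Let $K$ be a compact $C^r$ manifold and let $F$ be a $C^r$ map from a neighbourhood of $K\times\{0\}$ in $K\times\R^m$ to $\R^n$. Then $v\mapsto F(\cdot,v(\cdot))$ is a $C^r$ map from a neighbourhood of $0$ in $C(K,\R^m)$ to $C(K,\R^n)$.
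\end{itemize}
This follows from Taylor's formula in the second variable, with remainders uniform over $K$. In the analytic case it follows from the Cauchy estimates, which are uniform over $K$ as well.

\begin{proof}[Proof of Theorem \ref{bochner}]
Let $\mathcal B$ be the set of continuous maps $\varphi:H\to\G$ that take values in a single source fiber $s^{-1}(y)$ and satisfy $\varphi(e)=1_y$. We call $y$ the base point of $\varphi$. The formula
\begin{equation}\label{Baction}
(k\cdot\varphi)(h)=\varphi(hk)\varphi(k)^{-1}
\end{equation}
defines a left $H$-action on $\mathcal B$. The base point of $k\cdot\varphi$ is $t(\varphi(k))$, and the inclusion $H\hookrightarrow\G_x$ is a fixed point. We will find an invariant family in $\mathcal B$ through this fixed point that is parametrized by its base points.

\emph{Step 1: a chart for $\mathcal B$.} Choose a $C^r$ embedding $i:\G\to\R^n$ (see \cite{Gr} for the analytic case). Normal projection gives a $C^r$ map $\rho$ from a neighbourhood of $H$ in $\G$ to $\G_x$, which is the identity on points of $\G_x$. After replacing $\rho(g)$ by $\rho(g)\rho(1_{s(g)})^{-1}$, we also have $\rho(1_y)=e$ for $y$ near $x$. Since $\G_x$ is open in $s^{-1}(x)$ and $H$ is compact, $(\rho,s)$ is a diffeomorphism from a neighbourhood of $H$ onto a neighbourhood of $H\times\{x\}$ in $\G_x\times M$. Let $\tau$ be its inverse.

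Identify $(M,x)$ locally with $(T_xM,0)$, and consider the Banach space:
\[
E=T_xM\oplus E_0,\qquad E_0=\{u\in C(H,\g_x)\mid u(e)=0\}.
\]
The elements of $\mathcal B$ that are uniformly close to the inclusion are parametrized by small $z=(y,u)\in E$, via:
\[
\varphi_z(h)=\tau(h\exp u(h),y).
\]

\emph{Step 2: the action in this chart.} For small $z$, write $k\cdot z=(y',u')$. Then:
\[
(y',u'(h))=F(h,k,y,u(hk),u(k)),
\]
where, with $g_1=\tau(hk\exp u_1,y)$ and $g_2=\tau(k\exp u_2,y)$:
\[
F(h,k,y,u_1,u_2)=\big(t(g_2),\ \log(h^{-1}\rho(g_1g_2^{-1}))\big).
\]
The map $F$ is $C^r$ near $H\times H\times\{0\}$ and vanishes on that set. The map that sends $(y,u)$ to the function $(h,k)\mapsto(y,u(hk),u(k))$ is bounded and linear. So $(*)$, with $K=H\times H$, shows that
\[
A:z\longmapsto(k\mapsto k\cdot z)
\]
is a $C^r$ map from a neighbourhood of $0\in E$ to $C(H,E)$, with $A(0)=0$. Put $L_kz=(\d A_0z)(k)$. The operators $L_k$ are uniformly bounded and strongly continuous in $k$. By the chain rule they form a representation of $H$.

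\emph{Step 3: averaging.} Define:
\[
\Psi(z)=\int_HL_k^{-1}(k\cdot z)\,\d k .
\]
This is $A$ followed by a bounded linear map $C(H,E)\to E$, so it is $C^r$. We have $\d\Psi_0=\mathrm{id}$. Invariance of the Haar measure gives $\Psi(k\cdot z)=L_k\Psi(z)$ for small $z$ and all $k$. By the inverse function theorem for $C^r$ maps of Banach spaces, $\Psi$ has an equivariant $C^r$ inverse near $0$.

If $y=0$, then $\varphi_z$ takes values in $\G_x$, so $y'=0$. Hence the $L_k$ preserve $E_0$ and induce a representation $\ell$ on $E/E_0=T_xM$. The map
\[
\lambda(y)=\int_HL_k(\ell_k^{-1}y,0)\,\d k
\]
is an equivariant linear section of $E\to T_xM$. On a small ball $B\subset T_xM$ put $\zeta=\Psi^{-1}\circ\lambda$, so that $\zeta(\ell_ky)=k\cdot\zeta(y)$. The map that sends $y$ to the base point of $\varphi_{\zeta(y)}$ has the identity as its derivative at $0$. After shrinking $B$, we use this map to identify $B$ with a neighbourhood of $x$.

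Now set $b(h,y)=\varphi_{\zeta(y)}(h)$. This is an arrow from $y$ to $\ell_hy$, we have $b(h,x)=h$, and \eqref{Baction} gives:
\begin{equation}\label{cocycle}
b(hk,y)=b(h,\ell_ky)\,b(k,y).
\end{equation}
The map $b$ is continuous, and each $b(h,\cdot)$ is a $C^r$ bisection through $h$. In particular, $\ell$ is the normal representation.

\emph{Step 4: regularity in $h$.} For $g\in\G$ near $1_x$, define $Q(g)\in C(H,\R^n)$ by:
\[
Q(g)(h)=i\big(b(h,t(g))\,g\big).
\]
The map $Q$ is $C^r$ by $(*)$, and $Q(g)(e)=i(g)$. By the Peter--Weyl theorem we can choose a representative function $\chi$ on $H$ such that $\chi\,\d h$ approximates the point mass at $e$ on the finitely many partial derivatives of $Q$ at $1_x$. Then
\[
i_\chi(g):=\int_H\chi(h)\,Q(g)(h)\,\d h
\]
is a $C^r$ immersion near $1_x$. By \eqref{cocycle}, for $(k,y)$ near $(e,x)$:
\[
i_\chi(b(k,y))=\int_H\chi(hk^{-1})\,Q(1_y)(h)\,\d h .
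\]
The right-hand side is $C^r$ in $(k,y)$, because $\chi(hk^{-1})$ is a finite sum of products of analytic functions of $h$ and of $k$. As $b$ is continuous, it follows that $b$ is $C^r$ on $O\times B$ for a neighbourhood $O$ of $e$, after shrinking $B$. By \eqref{cocycle} it is then $C^r$ on $hO\times B$ for every $h\in H$.
\end{proof}

\subsubsection{Existence of adapted transversals}

\begin{thm}\label{adapted}
Let $(\G,\Omega)$ be a symplectic groupoid of class $C^r$. Every compact subgroup $H\subset\G_x$ admits an adapted transversal for which $T$, $(\mu,w)$ and $b$ are of class $C^r$.
\end{thm}

\begin{proof}
After restricting to a $C^r$ transversal, we may assume that $\L_x$ is zero-dimensional. Take $b$ and $B\subset T_xM=\g_x^*$ as in Theorem \ref{bochner}.

We first make the bisections Lagrangian. Put $c_h=b(h,\cdot)^*\Omega$. Multiplicativity of $\Omega$ and \eqref{cocycle} give $c_{hk}=k^*c_h+c_k$. So the closed $C^r$ form $\beta=\int_Hc_h\,\d h$ satisfies $c_k=\beta-k^*\beta$.

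At $1_x$ the subspaces $\ker\d s$ and $\ker\d t=(\ker \d s)^\Omega$ coincide. Call this Lagrangian subspace $\Lambda$. A vector in the kernel of $\Omega-s^*\beta$ at $1_x$ is $\Omega$-orthogonal to $\Lambda$. It therefore lies in $\Lambda$, and hence in $\ker\Omega=0$. So $\Omega-s^*\beta$ is symplectic near $1_x$, and $\Lambda$ is Lagrangian for it too. Darboux's theorem gives a $C^r$ Lagrangian submanifold for this form that passes through $1_x$ transversely to $\Lambda$. It is the image of a local bisection $\gamma$ with $\gamma(x)=1_x$ and $\gamma^*\Omega=\beta$.

Put $\psi=t\circ\gamma$. On a smaller ball, define:
\[
b'(h,\psi(y))=\gamma(hy)\,b(h,y)\,\gamma(y)^{-1}.
\]
As a function of $y$, the right-hand side pulls $\Omega$ back to $h^*\beta+c_h-\beta=0$. Replacing $b$ by $b'$ and composing the chart with $\psi^{-1}$, we achieve i) and ii) of Definition \ref{def:adapted}.

Next, let $\alpha_\xi\in\Omega^1(B)$ be the image of $\xi\in\h$ under the Lie algebroid map of $b$. The action $g\mapsto b(h,t(g))g$ on $t^{-1}(B)$ preserves $\Omega$. By \eqref{mom}, its generators satisfy $\iota_{X_\xi}\Omega=t^*\alpha_\xi$. Hence $\alpha_\xi$ is closed and $h^*\alpha_{\mathrm{Ad}_h\xi}=\alpha_\xi$. So there is a unique $C^r$ map $\mu:B\to\h^*$ with $\mu(x)=0$ and $\d\langle\mu,\xi\rangle=\alpha_\xi$, and it is equivariant.

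By i) we have $\alpha_\xi(x)=\xi$, so $\d\mu_x$ is the restriction map $\g_x^*\to\h^*$. If $w:\g_x^*\to\h^0$ is an equivariant linear projection, then $(\mu,w)$ is an equivariant chart near $x$. Let $T$ be a small ball in this chart. Since $b$ is an injective immersion along the compact set $H\times\{x\}$, it is injective on $H\times T$ for small $T$.
\end{proof}

\subsection{The proof and the transverse model}\label{sec:nfproof}

\begin{lemma}\label{slice}
Let $N$ be a ball in a representation of a compact Lie group $H$. Let $\K\rightrightarrows N$ be a Lie groupoid of dimension $\dim N+\dim H$ that is proper at $0$. Suppose that a morphism $c:H\ltimes N\to\K$ covers the identity and restricts to an isomorphism $H\to\K_0$. Then $c$ is an isomorphism over every sufficiently small ball.
\end{lemma}

\begin{proof}
Along the compact set $H\times\{0\}$, the map $c$ is injective and a local diffeomorphism. So it is an open embedding on $H\times N'$ for some ball $N'$, with image a neighbourhood of $\K_0$. If the claim failed, there would be arrows outside this image with sources and targets converging to $0$. A subsequence would converge to a point of $\K_0$, which is impossible.
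\end{proof}

\begin{prop}\label{transmodel}
Suppose that a Hamiltonian $(\G,\Omega)$-action along $J:(S,\omega)\to M$ is proper at $p$. Put $x=J(p)$, $H=\G_p$ and $V=\SN_p$, and fix any transversal $T\subset\h^*\oplus\h^0$ adapted to $H$. Then a ball $N\subset\h^0\oplus V$ embeds into $S$ as a transversal at $p=0$, in such a way that:
\begin{itemize}
\item[a)] $J(\alpha,v)=(J_V(v),\alpha)\in T$ for $(\alpha,v)\in N$;
\item[b)] $\omega|_N=0\oplus\omega_V$;
\item[c)] $(h,n)\mapsto(b(h,J(n)),n)$ is an isomorphism $H\ltimes N\to(\G\ltimes S)_N$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the Hamiltonian $H$-space $S_T=J^{-1}(T)$ of \eqref{Haction}, in which $p$ is a fixed point. Put:
\[
I=T_p\O_p\cap T_pS_T=T_p\O_p\cap\ker\d J_p .
\]
By \eqref{kerim} for the $\G_T$-action, the symplectic orthogonal of $I$ in $T_pS_T$ is $\ker\d J_p$. In particular $I$ is isotropic. Choose an $H$-invariant complex structure $j$ on $T_pS_T$ compatible with $\omega$. Then:
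\[
T_pS_T=I\oplus jI\oplus V',\qquad V'=(I\oplus jI)^\omega,\qquad \ker\d J_p=I\oplus V'.
\]
Since $b(h,x)=h$, the projection $V'\to\SN_p$ is an isomorphism of symplectic $H$-representations. We identify $V'$ with $V$.

The equivariant Darboux theorem identifies $S_T$ near $p$ with $T_pS_T$ near $0$, by a map whose derivative at $p$ is the identity. Under it $\mu\circ J$ becomes the quadratic momentum map, since both vanish at $p$. Let $N$ be a small invariant neighbourhood of $0$ in $jI\oplus V$, and let $\nu:N\to V$ be the projection. The subspace $jI$ is invariant, isotropic and orthogonal to $V$. Therefore:
\[
\omega|_N=\nu^*\omega_V,\qquad \mu\circ J|_N=J_V\circ\nu .
\]
By \eqref{kerim}, $\d J_p$ maps $jI$ isomorphically onto $\h^0=\ker\d\mu_x$. So $(w\circ J,\nu):N\to\h^0\oplus V$ is an equivariant chart near $p$. In this chart a) and b) hold.

Finally, $T_pN$ is complementary to $I$ in $T_pS_T$, hence to $T_p\O_p$ in $T_pS$. So a small ball $N$ is a transversal at $p$, and c) follows from Lemma \ref{slice}.
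\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
The group $H=\G_p$ is compact, so Theorem \ref{adapted} provides an adapted transversal. Take $N$ as in Proposition \ref{transmodel}. Since $N$ is a transversal,
\begin{equation}\label{tube}
\{(g,n)\in\G\times N\mid s(g)=J(n)\}\longrightarrow S,\qquad(g,n)\mapsto g\cdot n,
\end{equation}
is a $\G$-equivariant submersion onto an invariant open neighbourhood of $\O_p$. By a), the map $(g,\alpha,v)\mapsto(g,v)$ identifies its domain with an invariant open subset of the level set in \eqref{model}. By c), its fibers are the $H$-orbits. By \eqref{mult} and b), it pulls $\omega$ back to $\Omega\oplus\omega_V$. So it descends to the required isomorphism.
\end{proof}

\section{The minimal Hamiltonian stratification}

In Section \ref{sec:whitney} we recall how a subanalytic partition is refined to a Whitney stratification. Section \ref{sec:main} introduces tameness and states the main theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:reduced} concerns the reduced spaces, and Section \ref{sec:sharp} contains the counterexamples.

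\subsection{Background on minimal Whitney stratifications}\label{sec:whitney}

\subsubsection{Subanalytic sets}
We call a subset of $\R^n$ \textbf{definable} if it is globally subanalytic. We use the following facts.
\begin{itemize}
\item[(S1)] Semi-algebraic sets are definable. So are the subsets of a closed ball given by finitely many equations and inequalities in functions analytic near that ball. Definability is preserved by finite Boolean operations, products, closures, and images and preimages under polynomial maps. Taking the closure preserves dimension, and a definable subset with empty interior in a $d$-dimensional submanifold has dimension less than $d$ \cite{DM}.
\item[(S2)] Let $A$ be definable, of dimension at most $d$. The points near which $A$ is a smooth $d$-dimensional submanifold form a definable set, whose complement in $A$ has dimension less than $d$ (Tamm's theorem \cite{Ta}; see also \cite[Section 7]{BM}).
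\item[(S3)] Let $A$ and $B$ be disjoint definable submanifolds. The points of $B$ at which $A$ is not Whitney regular over $B$ form a definable set of dimension less than $\dim B$ \cite{Ve,DM}.
\end{itemize}
We also need the following consequence of \cite{GWPL}, recorded in \cite[Remark 2.34]{Mol}.
\begin{itemize}
\item[(S4)] Given a locally finite, Whitney regular partition of a Hausdorff, second countable reduced differentiable space into submanifolds, the connected components of its members form a Whitney stratification.
\end{itemize}

\subsubsection{The minimal refinement}
Let $X$ be a Hausdorff, second countable reduced differentiable space with a partition $\P$. We say that $\P$ is \textbf{definable in a chart} $(U,\chi)$ if only finitely many members meet $U$ and all the sets $\chi(U\cap P)$, $P\in\P$, are definable. We call $\P$ \textbf{locally definable} if $X$ is covered by such charts, with $\dim\chi(U)\le n$ for some fixed $n$.

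Following Mather \cite{Mather}, put $X_n=X$ and proceed by descending induction. Let $R_d$ be the union of those open subsets $O$ of $X_d$ such that:
\begin{itemize}
\item $O$ is a $d$-dimensional submanifold of $X$;
\item $O$ lies in a single member of $\P$;
\item $R_e$ is Whitney regular over $O$ for every $e>d$.
\end{itemize}
Put $X_{d-1}=X_d\setminus R_d$, a closed subset of $X$. Let $\W(\P)$ be the collection of connected components of the submanifolds $R_d$. The construction uses only the smooth structure, so no compatibility between the charts is needed.

\begin{lemma}\label{minimal}
Let $\P$ be locally definable.
\begin{itemize}
\item[a)] $\W(\P)$ is a Whitney stratification refining $\P$. The sets $R_d$ are definable in every chart in which $\P$ is.
\item[b)] An isomorphism between open subsets of $X$ that preserves each member of $\P$ preserves each $R_d$.
\item[c)] $\W(\P)$ is minimal: if a Whitney stratification refining $\P$ has skeleta $X'_e$, and $X'_e=X_e$ for all $e\ge d$, then $X_{d-1}\subset X'_{d-1}$.
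\item[d)] If the connected components of the members of $\P$ form a Whitney stratification, then it equals $\W(\P)$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction is local and intrinsic, which gives b).

For a), work in a chart in which $\P$ is definable. Suppose inductively that the $R_e$ with $e>d$ are definable, and that $X_d$ has dimension at most $d$. We obtain $R_d$ from $X_d$ by three removals. First remove the points near which $X_d$ is not a $d$-dimensional submanifold. Then remove the points that are not interior to a member of $\P$ in what is left. Finally remove the closure of the set where some $R_e$ fails to be Whitney regular over what is left. By (S2), (S1) and (S3) respectively, each step removes a definable set of dimension less than $d$. So the induction continues, and $X_{-1}=\emptyset$. Now apply (S4) to the finite partition $\{R_d\}$.

In c), each $d$-dimensional stratum of the given stratification is open in $X'_d=X_d$ and satisfies the three conditions above. So it lies in $R_d$.

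In the situation of d), assume inductively that the skeleta agree in degrees at least $d$. A component of $R_d$ lies in one member of $\P$, hence in one stratum, and that stratum must have dimension $d$. So the inclusion in c) is an equality.
\end{proof}

\subsection{The stratifications associated to proper Hamiltonian actions}\label{sec:main}

\subsubsection{Tame symplectic groupoids}

\begin{defi}\label{def:tame}
Let $(\G,\Omega)\rightrightarrows M$ be a symplectic groupoid. A partition $\P$ of $M$ into invariant subsets is \textbf{tame} if:
\begin{itemize}
\item[i)] the dimension of the leaves is constant on each member;
\item[ii)] every compact subgroup $H$ of every $\G_x$ has an adapted transversal $T$ such that $\P|_T$ is definable in the chart $(\mu,w)$.
\end{itemize}
We call $(\G,\Omega)$ \textbf{tame} if the partition of $M$ by the dimension of the leaves is tame.
\end{defi}

\begin{prop}\label{tame}
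A symplectic groupoid is tame in each of the following cases:
\begin{itemize}
\item[a)] it is real analytic;
\item[b)] it is regular, that is, all leaves have the same dimension;
\item[c)] all its isotropy groups have compact identity component.
\end{itemize}
If it is proper, the partition $\P_{\cong}(M)$ by isomorphism classes of isotropy groups is tame as well.
\end{prop}

\begin{proof}
In case a), take an analytic adapted transversal from Theorem \ref{adapted}. The dimension of the leaves is the rank of the analytic Poisson structure on $M$. Its level sets are given by the vanishing and non-vanishing of minors, so they are definable on a smaller ball. In case b) any adapted transversal will do.

In case c), let $H\subset\G_x$ be compact, and choose a compact open subgroup $G\subset\G_x$ containing $H$, for instance $G=H\G_x^0$. A transversal adapted to $G$ is a ball $T\subset\g^*$. By Definition \ref{def:adapted} iii), the map $b:G\ltimes T\to\G_T$ induces an isomorphism of Lie algebroids. So the partition of $T$ by the dimension of the leaves is that by the dimension of the coadjoint orbits, which is semi-algebraic. Restricting $b$ to $H$ and choosing an $H$-equivariant splitting $\g^*\cong\h^*\oplus\h^0$ makes $T$ adapted to $H$.

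If $\G$ is proper, take $G=\G_x$. By Lemma \ref{slice}, $b$ is an isomorphism after shrinking $T$. The isomorphism types of a representation of a compact Lie group are finite in number and semi-algebraic (see \cite[Proposition 2.40 and the proof of Proposition 2.60]{Mol}). This gives ii) for $\P_{\cong}(M)$. Condition i) holds because $\dim\L_y=\dim M-\dim\G_y$.
\end{proof}

\subsubsection{The main theorem}
Suppose that we have a proper Hamiltonian action along $J:(S,\omega)\to M$. Since $\G\ltimes S$ is a proper Lie groupoid, $\uS$ is a Hausdorff, second countable reduced differentiable space. The connected components of its isomorphism types form the stratification $\S_{\mathrm{Gp}}(\uS)$, whose stratum through $\O_p$ has tangent space $\No_p^{\G_p}$ \cite{PPT,CM}.

We call a stratification of $M$ \textbf{invariant} if, for each $d$, the union of its $d$-dimensional strata is invariant. The connected components of the images of these unions are called the strata of $\uM$.

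\begin{defi}\label{def:cr}
A \textbf{constant rank stratification} of $\uJ$ consists of an invariant stratification of $M$ and a stratification of $\uS$ refining $\S_{\mathrm{Gp}}(\uS)$, with the following property. Each stratum $\uSig$ of $\uS$ is mapped into a stratum of $\uM$, and the rank of
\begin{equation}\label{rank}
\udJ_p:T_{\O_p}\uSig\longrightarrow\No_{J(p)}
\end{equation}
is the same for all $\O_p\in\uSig$. We write $K_z$ for the kernel of \eqref{rank} at $z=\O_p$.
\end{defi}

If $\G$ is proper and $M$ carries its canonical stratification, then \eqref{rank} is the differential of $\uJ$ as a map between strata. So this agrees with \cite[Definition 2.41]{Mol}.

Given a tame partition $\P$, put $\S_\P(M)=\W(\P)$. Let $\Q$ be the partition of $\uS$ in which $\O_p\sim\O_q$ when $\G_p\cong\G_q$ and the strata of $\S_\P(M)$ through $J(p)$ and $J(q)$ have the same dimension. We call $\S_\P(\uS)=\W(\Q)$ the \textbf{minimal Hamiltonian stratification}. For a tame groupoid, the partition by the dimension of the leaves is a canonical choice of $\P$.

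\begin{thm}\label{main}
Let $(\G,\Omega)\rightrightarrows M$ be a symplectic groupoid with a tame partition $\P$. For every proper Hamiltonian action along $J:(S,\omega)\to M$, the following hold.
\begin{itemize}
\item[a)] The partitions $\P$ and $\Q$ are locally definable. Moreover, $\S_\P(M)$ is an invariant Whitney stratification, and $\S_\P(\uS)$ is a Whitney stratification refining $\S_{\mathrm{Gp}}(\uS)$.
\item[b)] Together they form a constant rank stratification of $\uJ$, with $K_{\O_p}=\SN_p^{\G_p}$.
\item[c)] Each $\uSig\in\S_\P(\uS)$ is a regular Poisson submanifold of $\uS$. Its symplectic leaves are the integral manifolds of $K$, and they are the path components of the fibers of $\uJ|_{\uSig}$.
\item[d)] The strict Thom condition holds. That is, given $z_0\in\uSig\in\S_\P(\uS)$ and a chart $\chi$ around $z_0$, there are a neighbourhood $U$ of $z_0$ and a constant $C$ such that:
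\[
\operatorname{dist}\big(\d\chi(u),\d\chi(K_{z'})\big)\le C\,|\d\chi(u)|\,|\chi(z)-\chi(z')|
\]
for all $z\in U\cap\uSig$, $u\in K_z$ and $z'\in U$.
\item[e)] If $\G$ is proper and $\P=\P_{\cong}(M)$, then $\S_\P(M)=\S_{\mathrm{Gp}}(M)$ and $\S_\P(\uS)=\S_{\mathrm{Ham}}(\uS)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:compact}
Statements a)--d) hold for every proper Hamiltonian action of a Lie group. They also hold for every proper Hamiltonian action of an arbitrary symplectic groupoid whose momentum map has compact fibers, after replacing $M$ by an invariant open neighbourhood of $J(S)$.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{tame}a. For the second, if $x\in J(S)$ then $\G_x$ acts properly on the non-empty compact set $J^{-1}(x)$, so $\G_x$ is compact. The set of $y\in M$ for which $\G_y^0$ is compact is invariant. It is also open, because in the proof of Proposition \ref{tame}c we have $\G_y^0=b(G_y^0\times\{y\})$ for all $y\in T$. The restriction of $\G$ to this set is tame.
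\end{proof}

\subsection{Proof of the stratification theorem}\label{sec:proof}

Given $p\in S$, we use the notation $x,H,V,T,N$ of Proposition \ref{transmodel}, with $T$ as in Definition \ref{def:tame}. By part c) of that proposition and Morita invariance \cite[Proposition 2.27]{Mol}, $N/H$ is isomorphic to an open neighbourhood of $\O_p$ in $\uS$, and $\G_n\cong H_n$ for $n\in N$. A Hilbert map $\sigma$ of $\h^0\oplus V$, whose components are generators of the invariant polynomials, induces a chart on $N/H$. The points of $N$ with isotropy group isomorphic to $H$ form the fixed point set $N^H$, which is a submanifold of $N/H$ (see \cite[Section 2.1.2]{Mol}).

\subsubsection{Whitney regularity and constant rank}

\begin{proof}[Proof of Theorem \ref{main}a]
Let $x\in M$, and let $T$ be any transversal at $x$ as in Definition \ref{def:tame}; one exists for the trivial subgroup. In the product chart $T'\times(-1,1)^k$ of Subsection \ref{sec:transv}, with $T'$ a small ball, each $P\in\P$ becomes $(P\cap T')\times(-1,1)^k$. So $\P$ is locally definable and Lemma \ref{minimal} applies. It also shows that the sets $R_d$ of $\W(\P)$ meet $T'$ in definable sets. Every arrow lies on a local bisection, and local bisections act by diffeomorphisms that preserve the members of $\P$. Hence the $R_d$ are invariant, by Lemma \ref{minimal}b.

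Now let $p\in S$, and shrink $N$ so that $J(N)\subset T'$. The preimage in $N$ of a member of $\Q$ is the intersection of an isomorphism type of the representation $\h^0\oplus V$ with some $(J|_N)^{-1}(R_d\cap T')$. There are finitely many such sets. They are definable, since isomorphism types are semi-algebraic and $J|_N$ is polynomial. So are their images under $\sigma$, which have dimension at most $\dim S$. Thus $\Q$ is locally definable, and $\W(\Q)$ is a Whitney stratification. Its strata are connected and lie in isomorphism types, so it refines $\S_{\mathrm{Gp}}(\uS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}b]
A stratum $\uSig$ is connected and lies in a member of $\Q$. So it is mapped into a stratum of $\uM$. Since $\S_\P(M)$ refines $\P$, the dimension of the leaves is locally constant on each $R_d\subset M$. It is therefore constant on each stratum of $\uM$.

Let $\O_p\in\uSig$. Near $\O_p$, the stratum $\uSig$ is a submanifold of $N^H\subset(\h^0)^H\oplus V^H$. Translation by a vector in $V^H$ commutes with $H$, and by \eqref{transl} it preserves $J|_N$. So it induces an isomorphism between open subsets of $N/H$ that preserves the members of $\Q$. By Lemma \ref{minimal}b it preserves the union of the strata of dimension $\dim\uSig$, and this union agrees with $\uSig$ near $\O_p$. Hence, near $\O_p$:
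\begin{equation}\label{product}
\uSig=A\times O,\qquad J(\alpha,v)=(0,\alpha),
\end{equation}
with $O$ a ball in $V^H$ and $A\subset(\h^0)^H$. The set $A$ is a submanifold, being a fiber of the submersion $\uSig\to O$.

For $n\in A\times O$, the leaf through $y=J(n)$ has the same dimension as $\L_x$. So the surjection $T_yT\to\No_y$ is an isomorphism. By \eqref{product}, the map \eqref{rank} at $n$ therefore has kernel $V^H$ and rank $\dim A$. Thus the rank is locally constant on the connected manifold $\uSig$, hence constant.
\end{proof}

\subsubsection{The Poisson structure and Thom's condition}

\begin{proof}[Proof of Theorem \ref{main}c]
For any symplectic groupoid, the invariant functions on $S$ form a Poisson algebra, and their Hamiltonian flows are equivariant and preserve $J$ \cite[Proposition 2.87 and Lemma 2.88]{Mol}. These flows therefore induce local isomorphisms of $\uS$ that preserve the members of $\Q$. By Lemma \ref{minimal}b and continuity, each flow line stays in one stratum. So the vanishing ideal of $\uSig$ is a Poisson ideal, and $\uSig$ is a Poisson submanifold \cite[Proposition 2.86]{Mol}.

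The tangent space to its symplectic leaf at $\O_p$ consists of the classes in $\No_p$ of the vectors $X_f(p)$, with $f$ invariant. By \eqref{kerim}, $X_f(p)$ lies in $\ker\d J_p=I\oplus V$, in the notation of the proof of Proposition \ref{transmodel}. Its class is its component $v\in V$, which is determined by:
\[
\omega_V(v,\cdot)=\d f_p|_V .
\]
The right-hand side is $H$-invariant, so $v\in V^H$. Conversely, for $v\in V^H$ the function $(\alpha,v')\mapsto\omega_V(v,v')$ on $N$ is invariant, and its germ at $\O_p$ extends to a smooth function on $\uS$. So the tangent space to the leaf is $V^H=K_{\O_p}$. By b), its dimension is constant on $\uSig$.

In \eqref{product}, the symplectic leaves are thus locally the sets $\{\alpha\}\times O$, and $\uJ$ is constant on these. Conversely, along a path in the fiber of $\uJ|_{\uSig}$ through $\O_p$, the point $(0,\alpha)$ stays in the countable set $\L_x\cap T$, so it is locally constant. The same argument applies at each point of the path. Hence the path stays in one symplectic leaf.
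\end{proof}

\begin{proof}[Proof of Theorem \ref{main}d]
Write $\chi=(\chi_1,\dots,\chi_n)$. For $f\in C^\infty(\uS)$ put:
\[
Y_f(z)=\big(\{f,\chi_1\}(z),\dots,\{f,\chi_n\}(z)\big).
\]
By c), these vectors span $\d\chi(K_z)$ at every point $z$ of the chart. Near $z_0$, each $Y_f$ is the composition of $\chi$ with a smooth map on $\R^n$. So it is Lipschitz with respect to $|\chi(z)-\chi(z')|$.

Choose $f_1,\dots,f_k$ such that the $Y_{f_i}(z_0)$ form a basis of $\d\chi(K_{z_0})$. By b), the $Y_{f_i}(z)$ form a basis of $\d\chi(K_z)$ for all $z\in\uSig$ near $z_0$. For $u\in K_z$ we can then write $\d\chi(u)=\sum_ic_iY_{f_i}(z)$, with $|c_i|\le C'|\d\chi(u)|$ for a constant $C'$. The vector $\sum_ic_iY_{f_i}(z')$ lies in $\d\chi(K_{z'})$, and the Lipschitz bounds give the estimate.
\end{proof}

\subsubsection{Comparison with the proper case}

\begin{proof}[Proof of Theorem \ref{main}e]
The connected components of the members of $\P_{\cong}(M)$ form the Whitney stratification $\S_{\mathrm{Gp}}(M)$ \cite{PPT,CM}. By Lemma \ref{minimal}d, this is $\S_\P(M)$. The set $R_d$ and the isomorphism type through a point $x$ then agree near $x$, and hence on an invariant neighbourhood of $x$. So near $\O_p$, the member of $\Q$ through $\O_p$ agrees with the set of $\O_q$ such that $\G_q\cong\G_p$ and $\G_{J(q)}\cong\G_{J(p)}$. These two partitions of $\uS$ therefore have the same connected components. By \cite[Proposition 2.55 and Theorem 2.52]{Mol}, those components form the Whitney stratification $\S_{\mathrm{Ham}}(\uS)$. A second application of Lemma \ref{minimal}d completes the proof.
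\end{proof}

\subsection{The reduced spaces}\label{sec:reduced}

No tameness is needed to stratify a single fiber of $\uJ$. Since leaves need not be embedded, we use the reduced space at a point:
\[
\uS_x=J^{-1}(x)/\G_x,
\]
with the quotient topology. It maps continuously and bijectively onto $\uJ^{-1}(\L_x)$. We call a function on $\uS_x$ smooth if it is locally the pull-back of a smooth function on $\uS$.

\begin{thm}\label{reduced}
Let any symplectic groupoid act properly and in a Hamiltonian fashion along $J:(S,\omega)\to M$, and let $x\in M$. Then $\uS_x$ is a reduced differentiable space. Near the class of $p$ it is isomorphic to $J_V^{-1}(0)/H$ near the origin, where $H=\G_p$ and $V=\SN_p$. The connected components of the isomorphism types form a Whitney stratification of $\uS_x$, and $\omega$ descends to a symplectic form on each stratum.
\end{thm}

\begin{proof}
The group $\G_x$ acts properly on the closed set $J^{-1}(x)$, so $\uS_x$ is Hausdorff and second countable. Take $N$ as in Proposition \ref{transmodel} and put:
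\[
Z=N\cap J^{-1}(x)=N\cap\big(\{0\}\times J_V^{-1}(0)\big).
\]
By part c) of that proposition, $Z/H\to\uS_x$ is a continuous injection that respects isomorphism types.

To see that it is open, let $n\in Z$. A local section of the submersion \eqref{tube} through $(1_x,n)$ writes each $q$ near $n$ as $g(q)\cdot n(q)$. If $J(q)=x$, then $g(q)$ is an arrow of $\G_T$ with target $x$, close to $1_x$. So $g(q)\in\G_x$ and $n(q)\in Z$. Since $n(q)$ depends continuously on $q$, openness follows. The smooth functions on both sides are induced from $N/H\subset\uS$. This gives the local isomorphism.

For the linear model $J_V^{-1}(0)/H$, the components of the isomorphism types form a Whitney stratification (\cite{SL}, \cite[Theorem 2.53]{Mol}). Hence, grouping the components in $\uS_x$ by dimension, we obtain a finite Whitney regular partition into submanifolds, in which each component is open. So (S4) applies.

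Near $p$, the preimage in $J^{-1}(x)$ of the stratum through $p$ is parametrized by $\G_x\times(V^H\cap N)$. By \eqref{mult}, and since $\G_x$ is isotropic in $\G$, the form $\omega$ pulls back to $\omega_V|_{V^H}$. This is symplectic, because $H$ is compact.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\subsubsection{The hypotheses}

\begin{thm}\label{counter}
Let $G$ be the product of the three-dimensional Heisenberg group with $\R$. There is a Poisson map $J:(S,\omega)\to\g^*$ along which there are:
\begin{itemize}
\item[a)] a proper Hamiltonian action of a smooth symplectic groupoid integrating $\g^*$;
\item[b)] a Hamiltonian action of the real analytic groupoid $T^*G$, with the same orbits.
\end{itemize}
The orbit space is the manifold $\R^3$, and it has no stratification for which \eqref{rank} has constant rank on every stratum.
\end{thm}

\begin{proof}
Use linear coordinates $(x_1,x_2,z,u)$ on $\g^*$ in which the Poisson structure is $z\,\partial_{x_1}\wedge\partial_{x_2}$. Choose $f\in C^\infty(\R)$ with zero set $\{0\}\cup\{1/n\mid n\ge1\}$. Consider the Casimir function $C=z-f(u)$ and its zero set $Y\cong\R^3$.

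At each $\alpha\in\g^*$, the differential $\d C_\alpha\in\g$ is central, and it is constant along the leaves. So the Hamiltonian flow of $C\circ s=C\circ t$ on $T^*G=G\ltimes\g^*$ is:
\[
\Phi^\tau(g,\alpha)=(\exp(\tau\,\d C_\alpha)\,g,\alpha).
\]
It shifts the central coordinate of the Heisenberg group by $\tau$, so it is a free and proper $\R$-action. For composable arrows it satisfies $\Phi^\tau(g_1g_2)=\Phi^\tau(g_1)g_2=g_1\Phi^\tau(g_2)$. Hence $\G=T^*G/\Z$ is a Hausdorff symplectic groupoid integrating $\g^*$.

Let $S=s^{-1}(Y)/\R$ be the symplectic quotient of $T^*G$ at $C\circ s=0$, and let $J$ be induced by $t$. Left multiplication descends to Hamiltonian actions of $T^*G$ and $\G$ along $J$. The action of $\G$ on its own arrows with source in $Y$ is proper, and $S$ is the quotient of this space by the commuting action of the compact group $\R/\Z$. So $\G$ acts properly on $S$.

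For both actions, the source map identifies the orbit space with $Y$. At the class of $1_y$, it identifies $\udJ$ with the natural map $T_yY\to\No_y$. Where $f(u)=0$ the leaf through $y$ is a point, and this map has rank $3$. Elsewhere the leaf is a plane inside $Y$, and the rank is $1$.

In any stratification of $Y$, the union of the open strata is dense. An open stratum on which the rank is constant must avoid the nowhere dense set $\{f(u)=0\}$. Being connected, it meets at most one of the slabs $\{1/(n+1)<u<1/n\}$. Every neighbourhood of the origin meets infinitely many slabs, and therefore infinitely many strata. This contradicts local finiteness.
\end{proof}

In particular, tameness depends on the groupoid and not only on the Poisson manifold that it integrates.

\subsubsection{The conclusions}

\begin{ex}\label{ex:arith}
Let $G=\mathrm{SL}_2(\Z)\ltimes\T^2$, so that $\g^*=\R^2$. The stabilizer of a non-zero vector is $\T^2$ if its slope is irrational, and has infinitely many components otherwise. So neither the isomorphism types nor the Morita types of $T^*G$ partition $\g^*$ into submanifolds.

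Let $H\subset\T^2$ be a circle subgroup. The action of $G$ on $T^*(G/H)$ is proper and Hamiltonian, so Theorem \ref{main} applies. The image of $J$ is the union of all lines of rational slope. It meets every open stratum of any stratification of $\g^*$, while $J$ has rank one. Hence one cannot in general arrange that strata are mapped submersively to strata.
\end{ex}

\begin{ex}
The integration theorem \cite[Theorem 2.96]{Mol} does not extend, even to free and proper actions of connected Lie groups. Let $\g$ have basis $e_1,e_2,\xi_1,\xi_2$, with $\xi_1,\xi_2$ central and $[e_1,e_2]=\xi_1-\sqrt2\,\xi_2$. Let $G$ be the quotient of the simply connected group by $\exp(\Z\xi_1+\Z\xi_2)$. Its center $\T^2$ acts freely on $X=(\mathbb C^2\setminus\{0\})^2$ by scalar multiplication in each factor, with momentum map $(r_1,r_2)$ proportional to the squared norms.

The group $G$ acts freely and properly on the symplectic quotient $S$ of $T^*G\times X$ by $\T^2$ at zero, and:
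\[
\uS=\R^2\times(\mathbb S^2\times\R_{>0})^2 .
\]
Take for $\P$ the partition by the dimension of the leaves. Then $\S_\P(\g^*)$ consists of the hyperplane annihilating $[e_1,e_2]$ and the two complementary half-spaces. So the hypersurface $\{r_1=\sqrt2\,r_2\}$ is a stratum of $\uS$. Its symplectic leaves are copies of $\mathbb S^2\times\mathbb S^2$, whose factors have areas proportional to $\sqrt2\,r_2$ and $r_2$.

The monodromy groups of a regular Poisson manifold consist of the transverse derivatives of the areas of spheres in the leaves, and they are discrete if the manifold is integrable \cite{CF}. Here they are a non-zero multiple of $(\sqrt2\,\Z+\Z)\,\d r_2$. So this stratum is not integrable.
\end{ex}

\end{document}
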